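# Error bounds for the uniform asymptotic expansion of the zeros of $J_\nu(x)$ via Watson's formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunster obtained lower and upper bounds for the error after three terms of the uniform asymptotic expansion of the Bessel zeros $j_{\nu,m}$, valid for $m=1,2,3,\ldots$ and $1\le\nu<\infty$. A short proof of these bounds is given, in which Watson's formula for $dj_{\nu,m}/d\nu$ is treated as a first-order differential equation. Every step can be checked by hand. The result is also stronger: the ratio of the error to the fourth term differs from $1$ by less than $16z/\{\nu^2(1+z)^3\}$, where $\nu z$ is the leading term.

## 1. Introduction and main result

Let $j_{\nu,m}$ be the $m$th positive zero of the Bessel function $J_\nu(x)$. Olver [9, §7] showed that, for each $N\ge1$,
$$
\frac{j_{\nu,m}}{\nu}=\sum_{k=0}^{N-1}\frac{z_{m,k}}{\nu^{2k}}+\mathcal O(\nu^{-2N})\qquad(\nu\to\infty),\tag{1.1}
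$$
uniformly in $m$. Here $z_{m,0}$ is given by (1.3) below, and $z_{m,k}=\hat z_k(z_{m,0})$, where the functions $\hat z_k$ depend on neither $m$ nor $\nu$. Dunster found these functions in closed form [1], and then bounded the error after three terms [2].

Bounds for the expansions in which only $m$ or only $\nu$ is large are due to Nemes [7] and to Qu and Wong [10], respectively. Filonov, Levitin, Polterovich and Sher [5] give enclosures of lower order based on the Bessel phase function.

Our aim is a simpler proof of the main theorem of [2]. The original proof bounds the error in an Airy approximation of $J_\nu$, transfers this bound to the zeros, and inverts the argument of the Airy function. It relies on numerical integration and on the graphs of about twenty functions. We instead follow a single zero as $\nu$ varies, and trap it between two approximate solutions of Watson's differential equation. The turning point then needs no special treatment.

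Watson's formula is a standard tool for Bessel zeros (see [3]), and Elbert and Laforgia [4] used its leading approximation to treat $\nu$ and $m$ large together. Here that approach is carried three terms further, with an explicit remainder.

Dunster's result is Theorem 1.1. In Section 2 it is deduced from the stronger Theorem 1.2, which is proved in Section 3. That proof uses Theorem 1.3, proved in Section 4, and two lemmas, proved in Appendix A. No result of [2] is assumed.

For $z>1$ define
$$
\xi(z)=\int_1^z\frac{(t^2-1)^{1/2}}{t}\,dt=(z^2-1)^{1/2}-\operatorname{arcsec}z,
\qquad
\sigma(z)=\frac{\{\frac32\xi(z)\}^{1/3}}{(z^2-1)^{1/2}}.\tag{1.2}
$$
Let $\mathrm a_m$ be the $m$th negative zero of the Airy function $\mathrm{Ai}$, and let $\mathrm a_{m,0}=-\{\frac38\pi(4m-1)\}^{2/3}$. The leading coefficient $z_{m,0}>1$ is determined by
$$
\nu\,\xi(z_{m,0})=\alpha_m:=\tfrac23|\mathrm a_m|^{3/2}.\tag{1.3}
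$$
We write
$$
\mathbf z_{\nu,m}=z_{m,0}+\frac{z_{m,1}}{\nu^2}+\frac{z_{m,2}}{\nu^4},
\qquad
\chi_m=\frac{2.297225\,\sigma(1.01354\,z_{m,0})}{|\mathrm a_{m,0}|^{1/2}}.
$$

**Theorem 1.1** (Dunster [2]). *For $m=1,2,3,\ldots$ and $1\le\nu<\infty$,*
$$
0<\frac{z_{m,3}}{\nu^6}\left\{0.969746-\frac{\chi_m}{\nu^{5/3}}\right\}
<\frac{j_{\nu,m}}{\nu}-\mathbf z_{\nu,m}
<\frac{z_{m,3}}{\nu^6}\left\{1.013023+\frac{\chi_m}{\nu^{5/3}}\right\}.\tag{1.4}
$$

**Theorem 1.2.** *For the same $m$ and $\nu$ we have $z_{m,3}>0$ and*
$$
\left|\frac{j_{\nu,m}}{\nu}-\mathbf z_{\nu,m}-\frac{z_{m,3}}{\nu^6}\right|
<\frac{16\,z_{m,0}}{(1+z_{m,0})^3}\,\frac{z_{m,3}}{\nu^8}.\tag{1.5}
$$

*Remark 1.* Section 2 shows that both $0.969746$ and $1.013023$ can be replaced by $1$ in (1.4).

*Remark 2.* We use (1.1) only qualitatively: it gives $j_{\nu,m}-\nu z_{m,0}\to0$ as $\nu\to\infty$, and it defines the coefficients. Their closed forms are not needed. In particular, an apparent misprint in the closed form of $\hat z_3$ in [2] ($792\sigma^3\zeta^3$ for $792\zeta^3$, in the notation used there) has no effect here.

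Watson's formula [11, §15.6], [8, Eq. 10.21.17] states that, for $\nu>0$,
$$
\frac{dj_{\nu,m}}{d\nu}=F\!\left(\nu,\frac{j_{\nu,m}}{\nu}\right),
\qquad
F(\nu,z)=2\nu z\int_0^\infty K_0(2\nu z\sinh t)\,e^{-2\nu t}\,dt,\tag{1.6}
$$
where $K_0$ is the modified Bessel function. To expand $F$, define for $\lambda\ge1$
$$
q(\lambda)=\frac{\lambda}{1+\lambda},\qquad
\omega(\lambda)=\frac{\lambda}{4(1+\lambda)^3},\qquad
R_k(\lambda)=q(\lambda)\,\omega(\lambda)^kP_k(\lambda),
$$
where $P_0=P_1=1$ and
$$
P_2=9-\frac1\lambda,\qquad
P_3=225-\frac{54}{\lambda}+\frac1{\lambda^2},\qquad
P_4=11025-\frac{4131}{\lambda}+\frac{243}{\lambda^2}-\frac1{\lambda^3}.
$$
Note that $q$ is increasing and $\omega$ is decreasing. Put
$$
A_k(z)=\int_0^{\pi/2}R_k(z\sec\theta)\,d\theta,
\qquad\text{so that}\qquad
A_0(z)=\frac{z\operatorname{arcsec}z}{(z^2-1)^{1/2}}=z-\frac{\xi(z)}{\xi'(z)}.\tag{1.7}
$$

**Theorem 1.3.** *For $\nu>0$ and $z>1$ the function $F(\nu,z)$ is increasing in $z$, and for some $\Theta=\Theta(\nu,z)\in(0,1)$*
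$$
F(\nu,z)=A_0(z)-\frac{A_1(z)}{\nu^2}+\frac{A_2(z)}{\nu^4}
-\frac{A_3(z)}{\nu^6}\left\{1-\frac{49\,\Theta\,\omega(z)}{\nu^2}\right\}.\tag{1.8}
$$

The first lemma provides a small parameter, even when $\nu=m=1$.

**Lemma 1.4.** *For $m\ge1$ and $\nu\ge1$,*
$$
|\mathrm a_m|>|\mathrm a_{m,0}|,\qquad \nu z_{m,0}>3,\qquad \nu^{-2}\omega(z_{m,0})<\tfrac1{90}.
$$

The second controls the coefficients in (1.8) when $z$ is perturbed. For $z>1$ and $\epsilon\ge0$ let
$$
B_k(\epsilon)=\frac{A_k(z+z\epsilon)}{A_0(z)\,\omega(z)^k},
\qquad
b_{kn}=\frac{B_k^{(n)}(0)}{n!},\tag{1.9}
$$
with the dependence on $z$ suppressed. As usual, $(p)_n=p(p+1)\cdots(p+n-1)$.

**Lemma 1.5.** *For $z>1$ and $\epsilon\ge0$ the following hold.*

(i) *$\frac13<b_{10}<0.8$, $\ 2<b_{20}<6$ and $42<b_{30}<144$.*

(ii) *For $k=1,2,3$ the function $B_k$ is positive and decreasing, and $|B_k^{(n)}(\epsilon)|\le(2k)_n\,b_{k0}$ for $n=1,2,3$.*

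(iii) *$|B_0^{(n)}(\epsilon)|\le n!/4$ for $n\ge2$.*

## 2. Proof of Theorem 1.1

Write $z=z_{m,0}$ and $y=1.01354\,z$. By Theorem 1.2 it is enough to prove
$$
\frac{16z}{\nu^2(1+z)^3}<\frac{\chi_m}{\nu^{5/3}}<0.9.\tag{2.1}
$$

Since $\xi(y)>\xi(z)$, (1.2), (1.3) and Lemma 1.4 give $\sigma(y)(y^2-1)^{1/2}>\nu^{-1/3}|\mathrm a_{m,0}|^{1/2}$. Hence
$$
\frac{\chi_m}{\nu^{5/3}}>\frac{2.29}{\nu^2(y^2-1)^{1/2}}.
$$
With $p=\{(y-1)/(y+1)\}^{1/2}$ we have
$$
\frac{y(y^2-1)^{1/2}}{(1+y)^3}=\frac{p(1-p^4)}4\le5^{-5/4}<0.134 .
$$
Also $z/(1+z)^3=q(z)^3/z^2$, where $q(z)<q(y)$ and $y^2<1.03z^2$. Therefore
$$
\frac{16z}{(1+z)^3}<\frac{16\,(1.03)\,y}{(1+y)^3}<\frac{2.21}{(y^2-1)^{1/2}},
$$
which proves the first inequality in (2.1).

For the second, let $T=(y^2-1)^{1/2}$. Then
$$
\xi(y)=T-\arctan T<T-\frac{T}{1+T^2}=\frac{T^3}{y^2},
$$
so $\sigma(y)^3<3/(2z^2)$. As $\nu z>3$ and $\nu\ge1$, this gives $\nu^{-5}\sigma(y)^3<\frac16$. Finally $|\mathrm a_{m,0}|^{3/2}\ge\frac98\pi>\frac72$, and thus
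$$
(\chi_m\nu^{-5/3})^3<\frac{2.3^3}{21}<0.9^3.\qquad\square
$$

## 3. Proof of Theorem 1.2

Fix $m$, and regard
$$
z=z_{m,0},\qquad x=\nu z,\qquad s=\xi'(z),\qquad \eta=\frac{\omega(z)}{\nu^2}<\frac1{90}
$$
as functions of $\nu\ge1$. From (1.3) and (1.7), $dz/d\nu=-\xi/(\nu\xi')<0$ and $dx/d\nu=A_0(z)>0$. We may therefore use $x$ as the independent variable. Since $z$ decreases with $x$, so do $s$, $x^2\eta=\frac14q(z)^3$ and $\eta$.

By (1.7) we have $A_0'=\xi\xi''/\xi'^2$, and hence $ds/dx=-b_{01}s/x$. Define
$$
Lh=-\frac{dh}{dx}+\frac{b_{01}}{x}h=-\frac1s\frac{d(sh)}{dx}.
$$
If $y=x(1+\epsilon)$ for a differentiable function $\epsilon\ge0$, then Theorem 1.3 gives
$$
\frac1{A_0(z)}\left\{F\!\left(\nu,\frac y\nu\right)-\frac{dy}{d\nu}\right\}=L(x\epsilon)-\mathcal N(\epsilon),\tag{3.1}
$$
where
$$
\mathcal N(\epsilon)=-\{B_0(\epsilon)-1-b_{01}\epsilon\}+\eta B_1(\epsilon)-\eta^2B_2(\epsilon)+\eta^3(1-49\Theta\eta)B_3(\epsilon).\tag{3.2}
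$$
Here $0<\Theta<1$, the factor $\omega(z+z\epsilon)/\omega(z)\le1$ having been absorbed into $\Theta$. We shall construct two functions $\epsilon_\pm$ for which (3.1) has opposite signs.

First we invert $L$. Given $k\ge1$ and a bounded continuous function $n_k(z)$ on $(1,\infty)$, define $e_k$ by
$$
xe_k\eta^k=\frac1s\int_x^\infty s\,n_k\,\eta^k\,dx,
\qquad\text{so that}\qquad L(xe_k\eta^k)=n_k\eta^k.\tag{3.3}
$$
Because $s$ and $x^2\eta$ are decreasing, comparison with $\int_x^\infty t^{-2k}dt$ yields
$$
|e_k|\le\frac{\sup|n_k|}{2k-1}.\tag{3.4}
$$
Changing the variable in (3.3) by means of $dx=A_0\,d\nu$ and $\nu=\alpha_m/\xi$, we find
$$
z\,\omega(z)^ke_k=\frac1{\xi'(z)\,\xi(z)^{2k-1}}\int_1^z\xi'(t)^2\,\xi(t)^{2k-2}A_0(t)\,\omega(t)^k\,n_k(t)\,dt.\tag{3.5}
$$
Thus $e_k$ is a continuous function of $z$ alone, and is the same for every $m$.

Now substitute $\epsilon=e_1\eta+e_2\eta^2+\cdots$ in (3.2), and take $n_k$ to be the coefficient of $\eta^k$:
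$$
\begin{aligned}
n_1&=b_{10},\\
n_2&=-b_{20}+b_{11}e_1-b_{02}e_1^2,\\
n_3&=b_{30}+(b_{11}e_2-b_{21}e_1)+(b_{12}e_1^2-2b_{02}e_1e_2-b_{03}e_1^3).
\end{aligned}\tag{3.6}
$$
Together with (3.3), this defines $e_1,e_2,e_3$ in turn. By Lemma 1.5,
$$
\begin{gathered}
-1.6\le b_{11}\le0,\qquad |b_{12}|\le2.4,\qquad |b_{13}|\le3.2,\qquad |b_{0n}|\le\tfrac14\quad(n\ge2),\\
-24\le b_{21}\le0,\qquad |b_{22}|\le60,\qquad |b_{31}|\le6b_{30}.
\end{gathered}\tag{3.7}
$$
The same bounds hold for $b_{kn}^*$, by which we denote a value of $B_k^{(n)}/n!$ at any nonnegative argument.

From (3.3), (3.4), (3.7) and Lemma 1.5(i) we obtain successively
$$
0<e_1\le0.8,\qquad -7.5<n_2<0,\qquad -2.5\le e_2<0.
$$
Since $n_1+\eta n_2>\frac13-\frac{7.5}{90}>0$, (3.3) also gives $e_1+\eta e_2>0$.

The first bracket in $n_3$ lies between $0$ and $4+19.2$. The second has modulus at most $1.536+1+0.128<2.7$. Hence
$$
0<b_{30}-2.7<n_3<170,\qquad 0<e_3\le34.\tag{3.8}
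$$

Our two comparison functions are
$$
y_\pm=x(1+\epsilon_\pm),\qquad \epsilon_\pm=e_1\eta+e_2\eta^2+e_3\eta^3(1\pm64\eta).
$$
For either sign write $\epsilon_\pm=\eta u$, where
$$
u=e_1+\eta v,\qquad v=e_2+\eta w,\qquad w=e_3(1\pm64\eta).
$$
As $\eta<\frac1{90}$, the bounds just obtained give $0<w<60$, $|v|\le2.5$ and $0<u<0.81$.

Apply Taylor's theorem to each $B_k$ in (3.2), with Lagrange remainder of order $4-k$. The result is
$$
\mathcal N(\epsilon_\pm)=n_1\eta+n_2\eta^2+n_3\eta^3+(-r_0+r_1-r_2+r_3)\,\eta^4,
$$
where, using (3.7),
$$
\begin{aligned}
r_0&=b_{02}(2e_1w+v^2)+b_{03}v(u^2+ue_1+e_1^2)+b_{04}^*u^4,
&|r_0|&<\tfrac14(96+6.25+5+0.5)<27,\\
r_1&=b_{11}w+b_{12}v(u+e_1)+b_{13}^*u^3,
&|r_1|&<96+10+2=108,\\
r_2&=b_{21}v+b_{22}^*u^2,
&|r_2|&<60+40=100,\\
r_3&=b_{31}^*u-49\,\Theta B_3(\epsilon_\pm),
&|r_3|&<(5+49)\,b_{30}.
\end{aligned}
$$
Since $b_{30}>42$, we have $54b_{30}+235<64(b_{30}-2.7)$. So by (3.8)
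$$
\left|\mathcal N(\epsilon_\pm)-n_1\eta-n_2\eta^2-n_3\eta^3\right|<64\,n_3\eta^4.\tag{3.9}
$$

On the other hand, $e_3>0$ and $\eta$ is decreasing, so (3.3) gives
$$
L(xe_3\eta^4)=n_3\eta^4-xe_3\eta^3\frac{d\eta}{dx}\ge n_3\eta^4 .
$$
Consequently
$$
\pm\left\{L(x\epsilon_\pm)-n_1\eta-n_2\eta^2-n_3\eta^3\right\}\ge64\,n_3\eta^4.
$$
Combining this with (3.1) and (3.9), we arrive at
$$
\frac{dy_+}{d\nu}<F\!\left(\nu,\frac{y_+}\nu\right),\qquad
\frac{dy_-}{d\nu}>F\!\left(\nu,\frac{y_-}\nu\right)\qquad(\nu\ge1).\tag{3.10}
$$

Let $D(\nu)$ be either $j_{\nu,m}-y_+$ or $y_--j_{\nu,m}$. By (1.6), (3.10) and the monotonicity of $F$, we have $D'>0$ wherever $D\ge0$. If $D(\nu_0)\ge0$ for some $\nu_0\ge1$, then $D$ is therefore positive and increasing for all $\nu>\nu_0$. But $D\to0$ as $\nu\to\infty$, because $j_{\nu,m}-x\to0$ and $0<x\epsilon_\pm<x\eta<1/(4x)$. Hence $D<0$ throughout, that is, $y_-<j_{\nu,m}<y_+$.

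Let $Z_k(z)=z\,\omega(z)^ke_k$ be the function in (3.5). Dividing the last inequalities by $\nu$ gives
$$
\left|\frac{j_{\nu,m}}\nu-z-\sum_{k=1}^3\frac{Z_k(z)}{\nu^{2k}}\right|<\frac{64\,\omega(z)Z_3(z)}{\nu^8}\qquad(z=z_{m,0}).\tag{3.11}
$$

It remains to identify $Z_k$. Fix any $z>1$, and let $m\to\infty$ with $\nu=\alpha_m/\xi(z)$, so that $z_{m,0}=z$ and $\nu\to\infty$. Both (3.11) and (1.1) with $N=4$ hold along this sequence. The uniqueness of asymptotic coefficients then gives $Z_k(z)=\hat z_k(z)$ for $k=1,2,3$. Thus $z_{m,3}>0$ by (3.8), and (3.11) is (1.5). $\square$

## 4. Proof of Theorem 1.3

The substitution $u=2\nu z\sinh t$ in (1.6) gives
$$
F(\nu,z)=\int_0^\infty K_0(u)\,e^{-2\nu t}\operatorname{sech}t\,du .
$$
For fixed $u$ the value of $t$ decreases as $z$ increases, so $F$ is increasing in $z$ on $(0,\infty)$.

Next, setting $\cosh\phi=\sec\theta$ in $K_0(u)=\int_0^\infty e^{-u\cosh\phi}d\phi$ and inserting the result in (1.6), we obtain
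$$
F(\nu,z)=\int_0^{\pi/2}I(z\sec\theta)\,d\theta,
\qquad
I(\lambda)=2\nu\lambda\int_0^\infty e^{-2\nu w}\,t'(w)\,dw.\tag{4.1}
$$
Here $t(w)$ is the real inverse of $w=f(t):=t+\lambda\sinh t$, and $\lambda>1$.

The function $I$ is a multiple of the Anger–Weber function $\mathbf A_{2\nu}(2\nu\lambda)$. It is known that the remainder in its expansion lies between zero and the first omitted term; see Nemes [6, §3.1], who also discusses earlier bounds of Meijer. For completeness we give a short version of the contour argument in [6], which follows a method of Howls.

For real $a$ let
$$
\beta(a)=\arccos\left(-\frac{a}{\lambda\sinh a}\right)\in\left(\tfrac12\pi,\pi\right),
\qquad
S(a)=\beta(a)+\lambda\cosh a\,\sin\beta(a).
$$
Both functions are smooth and even, $S$ exceeds $\frac12\pi$ and grows exponentially, and $f(a\pm i\beta(a))=\pm iS(a)$.

In the region $\{a+ib:|b|\le\beta(a)\}$ the imaginary part $b+\lambda\cosh a\sin b$ of $f$ vanishes only when $b=0$. For real $w$, the only pole of $1/(f-w)$ in this region is therefore $t(w)$, and its residue is $t'(w)$. Since $|f|\to\infty$ as $|a|\to\infty$, integration around the boundary gives
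$$
t'(w)=\frac1{2\pi i}\int_{-\infty}^\infty\left\{\frac{1+i\beta'}{w-iS}-\frac{1-i\beta'}{w+iS}\right\}da
=\frac1\pi\int_{-\infty}^\infty\frac{S\,da}{S^2+w^2}.
$$
The terms containing $\beta'$ drop out because $\beta'$ is odd.

Expanding the last integrand as a finite geometric series, we get for $w>0$
$$
0<t'(w)-\sum_{k=0}^3(-1)^k\gamma_kw^{2k}<\gamma_4w^8,
\qquad
\gamma_k=\frac1\pi\int_{-\infty}^\infty\frac{da}{S^{2k+1}}=\frac{(-1)^kt^{(2k+1)}(0)}{(2k)!}.\tag{4.2}
$$

To evaluate $\gamma_k$, note that $t'(0)=1/(1+\lambda)$ and, by implicit differentiation,
$$
\left(\lambda\frac{\partial}{\partial\lambda}\right)^2t
=\frac{(\lambda^2-1)\,\lambda\sinh t}{(1+\lambda\cosh t)^3}
=(1-\lambda^2)\frac{\partial^2t}{\partial w^2}.
$$
Hence $t^{(2k+3)}(0)=(1-\lambda^2)^{-1}(\lambda\,d/d\lambda)^2\,t^{(2k+1)}(0)$. Four applications of this recurrence give
$$
t^{(2k+1)}(0)=\frac{(-\lambda)^kP_k(\lambda)}{(1+\lambda)^{3k+1}}\qquad(0\le k\le4).
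$$
Thus $4^{-k}(2k)!\,\lambda\gamma_k=R_k(\lambda)$, and from (4.1) and (4.2)
$$
0<I(\lambda)-\sum_{k=0}^3\frac{(-1)^kR_k(\lambda)}{\nu^{2k}}<\frac{R_4(\lambda)}{\nu^8}.
$$

Finally, $49P_3-P_4=1485\lambda^{-1}-194\lambda^{-2}+\lambda^{-3}>0$. For $\lambda\ge z$ this implies $R_4(\lambda)<49\,\omega(z)R_3(\lambda)$. Setting $\lambda=z\sec\theta$ and integrating over $\theta$ proves (1.8). $\square$

## Appendix A. Proofs of Lemmas 1.4 and 1.5

*Proof of Lemma 1.4.* The numbers $\alpha_m$ are the positive zeros of $Y(t)=t^{1/6}\mathrm{Ai}\bigl(-(3t/2)^{2/3}\bigr)$, which satisfies $Y''+(1+\frac5{36}t^{-2})Y=0$. By Sturm's comparison theorem, $\alpha_{m+1}-\alpha_m<\pi$. The sequence $\alpha_m-(m-\frac14)\pi$ is therefore strictly decreasing, and its limit is $0$ by [8, §9.9(iv)]. So
$$
\alpha_m>\left(m-\tfrac14\right)\pi=\tfrac23|\mathrm a_{m,0}|^{3/2},
$$
which is the first assertion.

Let $z=z_{m,0}$. Since $\xi(z)<z-1$, (1.3) gives $\nu z>\nu+\frac34\pi>3$. Lastly $1/\omega(z)>(2z+3)^2$, and hence
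$$
\frac{\nu^2}{\omega(z)}>(2\nu z+3\nu)^2>\left(5+\tfrac32\pi\right)^2>90.\qquad\square
$$

*Proof of Lemma 1.5.* In the integrals below $c=\cos\theta$ and $\lambda=z/c$, and $\theta$ runs from $0$ to $\pi/2$.

(i) Let $G=(z+1)/(z+c)$. Then $1\le G\le2/(1+c)\le c^{-1/2}$, and so
$$
c^2\le\frac{\omega(\lambda)}{\omega(z)}=c^2G^3\le c^{1/2}.
$$
As a function of $\theta$, $q(\lambda)$ is proportional to $G$. Thus
$$
b_{k0}=\int P_k(\lambda)\left\{\frac{\omega(\lambda)}{\omega(z)}\right\}^kW\,d\theta,
\qquad W=\frac{G}{\int G\,d\theta}.
$$

We have $\int G\,d\theta\le\int2(1+c)^{-1}d\theta=2$, so $W\ge\frac12$. Also $8\le P_2\le9$ and $172\le P_3\le225$. For $k=1,2,3$ the integral $\int c^{2k}d\theta$ equals $\frac14\pi$, $\frac3{16}\pi$, $\frac5{32}\pi$, respectively. It follows that
$$
b_{10}\ge\tfrac18\pi>\tfrac13,\qquad b_{20}\ge\tfrac34\pi>2,\qquad b_{30}\ge\tfrac{215}{16}\pi>42.
$$

Since $W$ increases with $\theta$ while $c$ decreases, Chebyshev's integral inequality gives $\int cW\,d\theta\le2/\pi$. Using the Cauchy–Schwarz inequality for $k=1$, and $c^{3/2}\le c$ for $k=3$, we conclude that
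$$
b_{10}\le(2/\pi)^{1/2}<0.8,\qquad b_{20}\le18/\pi<6,\qquad b_{30}\le450/\pi<144.
$$

(ii) Let $\mathcal C_p$ be the class of smooth positive functions $g$ on $[1,\infty)$ such that $\lambda^n|g^{(n)}(\lambda)|\le(p)_n\,g(\lambda)$ for $n=1,2,3$. By Leibniz's rule and Vandermonde's identity, the product of members of $\mathcal C_p$ and $\mathcal C_{p'}$ lies in $\mathcal C_{p+p'}$.

Clearly $1/(1+\lambda)\in\mathcal C_1$. The same is true of $g_\rho(\lambda)=(\lambda-\rho)/(1+\lambda)^2$ for $0\le\rho\le\frac13$. Indeed, with $q=q(\lambda)\in[\frac12,1)$,
$$
\frac{(-\lambda)^ng_\rho^{(n)}(\lambda)}{n!\,g_\rho(\lambda)}=q^n-nq^n\,\frac{1+\rho}{\lambda-\rho}.
$$
This is a difference of two numbers in $[0,1]$, because $(1+\rho)/(\lambda-\rho)\le2/\lambda$ and $2nq^n/\lambda=2nq^{n-1}(1-q)\le1$ for $n=1,2,3$.

It follows that $h_\rho=g_\rho/(1+\lambda)\in\mathcal C_2$. Differentiation shows that $g_0$ and $h_\rho$ are decreasing on $[1,\infty)$. Now
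$$
R_1=\tfrac14g_0^2,\qquad R_2=\tfrac94R_1h_{1/9},\qquad R_3=\tfrac{225}{16}R_1h_{\rho_+}h_{\rho_-},
$$
where $\rho_\pm=(9\pm2\sqrt{14})/75\in(0,\frac13)$. So for $k=1,2,3$ the function $R_k$ is decreasing and belongs to $\mathcal C_{2k}$.

Both properties pass to $A_k$, since $z^nA_k^{(n)}(z)=\int\lambda^nR_k^{(n)}(\lambda)\,d\theta$. Therefore
$$
z^n\left|A_k^{(n)}(z+z\epsilon)\right|\le(2k)_nA_k(z+z\epsilon)\le(2k)_nA_k(z),
$$
and (ii) follows from (1.9).

(iii) For $n\ge2$, again with $q=q(\lambda)$,
$$
\frac1{n!}\left|\frac{\partial^n}{\partial\epsilon^n}q(\lambda+\lambda\epsilon)\right|
=\frac{\lambda^n}{(1+\lambda+\lambda\epsilon)^{n+1}}\le q^n(1-q)\le\frac q4 .
$$
Integrating over $\theta$ and dividing by $A_0(z)=\int q\,d\theta$ completes the proof. $\square$
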